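\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Wronskians and Holomorphic Mappings of\\ Hyperquadrics from $\C^2$ to $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
The holomorphic mappings from a piece of the sphere in $\C^2$ to a
Levi-nondegenerate hyperquadric in $\C^3$ were classified by Faran and Lebl, and
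again by Reiter. We derive the classification from a single identity for the
Wronskian of the mapping along lines. The identity bounds the degree by three. In
degree three it produces a triangle whose sides determine the components of the
mapping. In degree two the problem is one about a self-adjoint $3\times3$ matrix.
The proof is self-contained, covers both signatures at once, and can be checked by
hand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Results}

The study of local holomorphic mappings of spheres goes back to Poincar\'e
\cite{Po}. For $N\geq2$ a non-constant mapping of a piece of the sphere in $\C^N$
into the same sphere is an automorphism \cite{Al}, and for $N\geq3$ a non-constant
mapping into the sphere in $\C^{N+1}$ is linear up to automorphisms \cite{We}. The
latter statement fails for $N=2$. For $\eps=\pm1$ let
\[
\Sph^2\coloneqq\{|z|^2+|w|^2=1\}\subset\C^2,\qquad
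\Sph^3_\eps\coloneqq\{|z_1|^2+|z_2|^2+\eps|z_3|^2=1\}\subset\C^3 .
\]

Faran \cite{Fa} found the four classes of mappings from $\Sph^2$ to $\Sph^3_+$. He
first classified, by moving frames, all mappings which send lines into planes. Other
approaches to his theorem are due to Cima--Suffridge \cite{CS} and Ji \cite{Ji}.
Lebl \cite{Le} settled the case of $\Sph^3_-$ by combining Faran's list of planar
mappings with normal forms for pairs of Hermitian matrices. Among his seven normal
forms are
\begin{align*}
L_3&=\frac{(z,\,w^2,\,w)}{z^2},\\
L_4&=\frac{(z^2+\sqrt3zw+w^2-z,\ w^2+z-\sqrt3w-1,\ z^2-\sqrt3zw+w^2-z)}{w^2+z+\sqrt3w-1},\\
L_5&=\frac{(\sqrt[4]2\,z(w-i),\ w^2-\sqrt2iw+1,\ \sqrt[4]2\,z(w+i))}{w^2+\sqrt2iw+1},\\
L_6&=\frac{(2w^3,\ z(z^2+3),\ \sqrt3w(z^2-1))}{3z^2+1}.
\end{align*}
Reiter \cite{Re} treated the two signatures together, using a jet parametrization
and a long elimination carried out partly by computer algebra. The purpose of this
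article is a short proof of his main theorem, which contains those of Faran and
Lebl. Equivalence means equality up to automorphisms of source and target, see
Definition~\ref{def:equiv}.

\begin{theorem}[{\cite[Theorem 1.3]{Re}}]\label{thm:main}
Suppose that $H\colon U\to\C^3$ is holomorphic and non-constant on a connected open
neighborhood $U\subset\C^2$ of $p\in\Sph^2$, and that
$H(U\cap\Sph^2)\subset\Sph^3_\eps$. Up to equivalence, $H$ belongs to exactly one
entry of the following list, where the superscript is the sign of $\eps$ and
{\rm(v)--(vii)} occur only for $\eps=-1$:
\begin{itemize}
\item[\rm(i)] $H_1^\pm=(z,w,0)$;
\item[\rm(ii)] $H_2^+=(z^2,\sqrt2zw,w^2)$, \quad $H_2^-=(z^2,\sqrt2w,w^2)$;
\item[\rm(iii)] $H_3^+=(z,zw,w^2)$, \quad $H_3^-=(z^2,w,w^2)/z$;
\item[\rm(iv)] $H_4^+=(z^3,w^3,\sqrt3zw)$, \quad
  $H_4^-=\bigl(2z^3,(3-w^2)w,\sqrt3(1+w^2)z\bigr)/(3w^2-1)$;
\item[\rm(v)] $H_5=\bigl((2+\sqrt2z)z,\,(1+\sqrt2z+w)w,\,(1+\sqrt2z-w)z\bigr)/(1+\sqrt2z+w)$;
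\item[\rm(vi)] $H_6=\bigl((1-w)z,\,1+w-w^2,\,(1+w)z\bigr)/(1-w-w^2)$;
\item[\rm(vii)] $H_7=(1,h,h)$, with $h$ non-constant and holomorphic near $p$.
\end{itemize}
Moreover $H_3^-,H_4^-,H_5,H_6$ are equivalent to $L_3,L_6,L_4,L_5$ respectively.
\end{theorem}

Here is an outline of the proof. Outside case (vii) the mapping is rational. If it is
not linear, its homogeneous lift $F\colon\C^3\to\C^4$, of degree $d$, satisfies
\begin{equation}\label{eq:key}
F(x)\wedge D_vF(x)\wedge D_v^2F(x)=\Delta(x,v)\,G(x\times v).
\end{equation}
Here $D_v$ is the derivative in the direction $v$, the mapping $G$ is essentially $F$
with conjugated coefficients, and $\Delta$ is a nonzero polynomial. The left side is
cubic in $v$, so $d\leq3$. For $d=3$ the factor $\Delta$ is a cubic form in $x$
alone. The main point is that this form defines a triangle, and that the cubes of
the three sides are linear combinations of the components of $F$. This leads to the
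following result, which takes the place of the classification of planar mappings in
\cite{Fa,Le} and of the elimination in \cite{Re}.

\begin{theorem}\label{thm:cubic}
Let $H$ be as in Theorem~\ref{thm:main}, rational of degree $3$, with image in no
complex hyperplane. In suitable linear coordinates the components of its homogeneous
lift span the space $\Span\{x_1^3,x_2^3,x_3^3,x_1x_2x_3\}$. For the two values of
$\eps$ together, such mappings form at most two equivalence classes.
\end{theorem}

A quadratic mapping is encoded by a linear vector field on $\C^3$ with exactly two
linearly independent quadratic first integrals. Its Jordan form gives the second
count.

\begin{theorem}\label{thm:quadratic}
For the two values of $\eps$ together, the mappings as in Theorem~\ref{thm:main}
which are rational of degree $2$, with image in no complex hyperplane, form at most
six equivalence classes.
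\end{theorem}

Several ingredients are known, and we reprove them in the form we need. The
rationality argument is the usual reflection along Segre varieties, iterated as in
\cite{BER}; see also \cite{Fo}. The degree count is that of Meylan \cite{Me}; for
planar mappings see \cite{Fa,Ti}. Lemma~\ref{lem:form} and the reduction of quadratic
mappings to pairs of Hermitian forms are taken from Lebl \cite{Le}. The work closest
to our treatment of cubics is that of Hu--Shi--Yuan \cite{HSY}, who exclude proper
rational mappings of degree six from the $2$-ball to the $4$-ball. They use the fact
that in the extremal degree the Wronskian factor depends on the point alone, and they
study the osculating spaces of $F$ along its components. The constancy argument in
the proof of Lemma~\ref{lem:lines} has a counterpart in Section~4 of their paper.
Finally, the space of cubics in Theorem~\ref{thm:cubic} is the classical Togliatti
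system, see \cite{MMO}. The proofs below rely on none of these papers.

Section~\ref{sec:prelim} introduces two invariants, the rank and the form of a
mapping. In Section~\ref{sec:wronskian} we prove rationality and \eqref{eq:key}.
Sections~\ref{sec:cubic} and~\ref{sec:quadratic} contain the proofs of
Theorems~\ref{thm:cubic} and~\ref{thm:quadratic}. In Section~\ref{sec:final} we match
the classes with the mappings listed in Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Automorphisms and Equivalence}

We equip $V\coloneqq\C^3$, with points $x=(z,w,t)$, and $\C^4$ with the Hermitian
forms, linear in the first argument, given by
\[
\ip xx=|z|^2+|w|^2-|t|^2,\qquad
\ip XX_\eps=|X_1|^2+|X_2|^2+\eps|X_3|^2-|X_4|^2 .
\]
Their null cones define $\Sph^2$ and $\Sph^3_\eps$ in the charts $t=1$ and $X_4=1$.
A dot denotes the standard bilinear pairing.

\begin{definition}\label{def:equiv}
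An \emph{automorphism} of $\Sph^2$ or $\Sph^3_\eps$ is a projective transformation
induced by a linear map which multiplies the Hermitian form by a nonzero real number.
Two mappings $H,\widetilde H$ are \emph{equivalent} if
$\widetilde H=\phi'\circ H\circ\phi$ on a nonempty open set, for automorphisms $\phi$
of $\Sph^2$ and $\phi'$ of $\Sph^3_\eps$.
\end{definition}

The multiplier can be negative only for $\Sph^3_-$, an example being
$\pi(X)\coloneqq(X_3,X_4,X_1,X_2)$. Such automorphisms are also admitted in
\cite{Le,Re}.

We use two standard facts. The first is \emph{Witt's theorem}: an isometry between
two subspaces of a nondegenerate Hermitian space extends to an isometry of the whole
space. The second is \emph{polarization}: if a holomorphic function on
\[
\mathcal M\coloneqq\{(z,w,\chi,\tau)\in\C^4: z\chi+w\tau=1\},
\]
defined near $(p,\bar p)$, vanishes at the points $(q,\bar q)$ with $q\in\Sph^2$,
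then it vanishes near $(p,\bar p)$.

\subsection{Invariants of Mappings}

Let $H$ be as in Theorem~\ref{thm:main}, and let $E\subset\C^4$ be the span of the
vectors $(H(q),1)$, $q\in U$. This space does not change when $U$ is shrunk.

\begin{definition}
The \emph{rank} $r$ of $H$ is the rank of the restriction of $\ip\cdot\cdot_\eps$
to $E$.
\end{definition}

The rank is invariant under equivalence, and $r=4$ if and only if $E=\C^4$. Hence
$\dim E=r$ whenever $r\geq3$. Choose an orthogonal basis of $E$ with square lengths
in $\{0,\pm1\}$; for $r=4$ take the standard basis. The coordinates $f_1,\dots,f_r$
of $(H,1)$ along the non-null basis vectors are linearly independent holomorphic
functions, and for suitable signs $\eps_j$
\begin{equation}\label{eq:map}
\sum_{j=1}^r\eps_j|f_j|^2=0\quad\text{on }U\cap\Sph^2 .
\end{equation}
For $r\geq3$ the mapping $[f_1:\dots:f_r]$ is just $H$, written in a basis of $E$.

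Suppose now that $H$ is rational. Its \emph{homogeneous lift} $F\colon V\to\C^4$
consists of forms of a common degree $d$ without common factor, and is unique up to a
constant. The \emph{degree} $d$ is invariant under equivalence. We put
\[
\Lambda\coloneqq\Span\{F_1,\dots,F_4\},\qquad R(x,y)\coloneqq\ip{F(x)}{F(y)}_\eps ,
\]
and call $R$ the \emph{form} of $H$. It is a polynomial in $(x,\bar y)$. By
polarization it is divisible by the irreducible polynomial $\ip xy$. If $r=4$, the
values of $F$ span $\C^4$, so that $\dim\Lambda=4$ and
\begin{equation}\label{eq:span}
\Lambda=\Span\{R(\cdot,y):y\in V\}.
\end{equation}

\begin{lemma}\label{lem:form}
Two rational mappings of rank $4$, with forms $R$ and $\widetilde R$, have the same
target and are equivalent if and only if $\widetilde R(x,y)=c\,R(Tx,Ty)$ for some
isometry $T$ of $V$ and some $c\in\C\setminus\{0\}$.
\end{lemma}

\begin{proof}
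Necessity follows from the uniqueness of the lift. Conversely, $c$ is real because
both forms are Hermitian. By \eqref{eq:span} we have $\widetilde F=B\circ F\circ T$
with $B$ linear and invertible. As the values of $F$ span $\C^4$, we get
$\ip{BX}{BY}_{\tilde\eps}=c\ip XY_\eps$ for all $X,Y$. Comparing signatures gives
$\tilde\eps=\eps$, and $B$ induces an automorphism.
\end{proof}

\section{Rationality and the Wronskian Identity}\label{sec:wronskian}

For $x,v\in V$ we write $x\times v\coloneqq\det(x,v,\cdot)\in V^*$. We identify
$\bigwedge^{r-1}\C^r$ with $\C^r$ by the determinant. A nonzero product of $r-1$
vectors then spans the annihilator of these vectors.

\begin{proposition}\label{prop:wronskian}
Let $H$ have rank $r\geq1$. Then $H$ is rational, and $(r,d)$ is one of $(3,1)$,
$(4,2)$, $(4,3)$. If $d=3$, then \eqref{eq:key} holds with a nonzero cubic form
$\Delta=\Delta(x)$, where $G\colon V^*\to\C^4$ consists of linearly independent cubic
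forms without common factor, and
\begin{equation}\label{eq:RG}
R(x,y)=G(\ip\cdot y)\cdot F(x).
\end{equation}
\end{proposition}

\begin{proof}
We may take $U$ to be a ball. Let $f=(f_1,\dots,f_r)$ be as in \eqref{eq:map}. A
nonzero holomorphic function cannot vanish on a real hypersurface, so $r\geq2$. For
$q\in U$ and $v\in\C^2$ put
\[
\Phi(q,v)\coloneqq f(q)\wedge D_vf(q)\wedge\dots\wedge D_v^{r-2}f(q).
\]

\emph{Step 1: $\Phi\not\equiv0$.} Since the $f_j$ are linearly independent, neither
$f$ nor $f\wedge D_vf$ vanishes identically. This settles $r\leq3$. Let $r=4$ and
suppose $\Phi\equiv0$. Fix $q$ such that $f(q)\wedge D_vf(q)\neq0$ for generic $v$.
For such $v$ the function $s\mapsto f(q+sv)$ solves, near $s=0$, a second order
linear differential equation with scalar coefficients. Hence it stays in the span of
$f(q)$ and $D_vf(q)$. Thus $f(U)\subset\Span\{f(q),f_z(q),f_w(q)\}$, which
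contradicts linear independence.

\emph{Step 2: $[f_1:\dots:f_r]$ is rational.} Let $\bar f_j$ be $f_j$ with conjugated
coefficients. Polarization of \eqref{eq:map} gives
$\sum\eps_j\bar f_j(\chi,\tau)f_j(z,w)=0$ on $\mathcal M$ near $(p,\bar p)$. Apply
the powers of the vector field $\tau\partial_z-\chi\partial_w$, which is tangent to
$\mathcal M$. It follows that on $\mathcal M$ the vector
$(\eps_j\bar f_j(\chi,\tau))_j$ is parallel to
\[
\Psi(z,w,\chi,\tau)\coloneqq\Phi\bigl((z,w),(\tau,-\chi)\bigr).
\]
Since $\Psi$ is nonzero and homogeneous in $(\chi,\tau)$, it does not vanish on an
open subset of $\mathcal M$. By polarization we may move $p$ so that
$\Psi(p,\bar p)\neq0$. After a rotation and a renumbering, $p=(0,1)$ and
$\Psi_r(p,\bar p)\neq0$. Then $f(p)\neq0$, and so $f_r(p)\neq0$. Dividing $f$ by
$f_r$ multiplies $\Psi$ by $f_r^{1-r}$, so we may assume $f_r=1$. We obtain
\begin{equation}\label{eq:reflection}
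\bar f_j(\chi,\tau)=\eps_j\eps_r\,\frac{\Psi_j}{\Psi_r}(z,w,\chi,\tau)
\quad\text{on $\mathcal M$ near $(0,1,0,1)$.}
\end{equation}

We use this twice. First put $(z,w)=(0,1/\tau)$. Then $\bar f_j$ is a quotient of two
polynomials in $\chi$ with coefficients holomorphic in $\tau$, and the denominator
does not vanish at $(0,1)$. Hence $f$ and all its partial derivatives restrict to
rational functions on the line $w=1$, and therefore $\Psi(z,1,\chi,\tau)$ is
rational. Next put $(z,w)=((1-\tau)/\chi,1)$, which is allowed on the open set
$|1-\tau|<\eta|\chi|<\eta^2$ for small $\eta>0$. Then \eqref{eq:reflection} shows
that $\bar f_j$ is rational.

\emph{Step 3: the degree.} Let $F\colon V\to\C^r$ be the homogeneous lift of
$[f_1:\dots:f_r]$, of degree $d\geq1$. Define $G\colon V^*\to\C^r$ by
$G_j(\ip\cdot y)\coloneqq\eps_j\overline{F_j(y)}$. Like the $F_j$, the $G_j$ are
linearly independent forms of degree $d$ without common factor. By polarization
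$G(\xi)\cdot F(x)=0$ whenever $\xi(x)=0$. In particular
$G(x\times v)\cdot F(x+sv)=0$ for all $s$, and differentiation at $s=0$ gives
\begin{equation}\label{eq:general}
F(x)\wedge D_vF(x)\wedge\dots\wedge D_v^{r-2}F(x)=\Delta(x,v)\,G(x\times v)
\end{equation}
with a rational function $\Delta$. By Step 1, $\Delta\neq0$.

The nonzero zeros of $G$ lie on finitely many lines $\C\xi$. So $G(x\times v)=0$ only
if $x,v$ are linearly dependent or both lie in one of finitely many planes $\ker\xi$.
These conditions have codimension $2$ in $V\times V$. Hence the polynomials
$G_j(x\times v)$ have no common factor, and $\Delta$ is a polynomial. Comparing
degrees in $v$ in \eqref{eq:general}, we find
\[
1\leq d\leq\tbinom{r-1}2 .
\]
Thus $r\geq3$, so that $F$ is the lift of $H$, and $d=1$ if $r=3$. If $r=4$, then
$d\in\{2,3\}$, since four linear forms on $V$ are dependent. For $d=3$ the left side
of \eqref{eq:general} has bidegree $(6,3)$ in $(x,v)$ and $G(x\times v)$ has bidegree
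$(3,3)$, so $\Delta$ has bidegree $(3,0)$. Formula \eqref{eq:RG} holds by the
definition of $G$.
\end{proof}

\section{Classification of Cubic Mappings}\label{sec:cubic}

In this section $(r,d)=(4,3)$. For $f,g,h\in\Lambda$ and $v\in V$ let
\[
W_v(f,g,h)\coloneqq\det\begin{pmatrix}f&g&h\\ D_vf&D_vg&D_vh\\
D_v^2f&D_v^2g&D_v^2h\end{pmatrix}.
\]
Up to sign, the components of the left side of \eqref{eq:key} are the Wronskians of
the triples taken from $F_1,\dots,F_4$. By multilinearity
$W_v(f,g,h)=\Delta(x)\gamma(x\times v)$, where $\gamma$ is a linear combination of
the $G_j$, nontrivial if $f,g,h$ are linearly independent. Moreover, for fixed
$v\neq0$ the covectors $x\times v$ fill a plane, on which $G$ cannot vanish
identically. This gives three facts:
\begin{itemize}
\item[(W1)] $\Delta$ divides $W_v(f,g,h)$ for all $f,g,h\in\Lambda$ and $v\in V$.
\item[(W2)] If $f,g,h\in\Lambda$ are linearly independent, then
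  $W_v(f,g,h)\not\equiv0$ for some $v$.
\item[(W3)] For every $v\neq0$ we have $F\wedge D_vF\wedge D_v^2F\not\equiv0$.
\end{itemize}

\subsection{The Triangle}

\begin{lemma}\label{lem:lines}
We have $\Delta=\ell_1\ell_2\ell_3$ with pairwise non-proportional linear forms
$\ell_j$, and $\ell_j^3\in\Lambda$ for each $j$.
\end{lemma}

\begin{proof}
Let $\ell$ be an irreducible factor of $\Delta$. For $x\in V$ put
$E_x\coloneqq\{D_vF(x):v\in V\}\subset\C^4$. This space has dimension at most $3$,
and it contains $F(x)$ by Euler's identity. Choose a nonempty connected open subset
$C$ of the smooth part of $\{\ell=0\}$ on which $F\neq0$ and $\dim E_x$ is constant.
A polynomial which vanishes to order $k$ at every point of $C$ is divisible by
$\ell^k$. Recall also that a subbundle of $C\times\C^4$ is constant if it is spanned
by sections whose derivatives again lie in it.

Suppose that $\dim E_x=1$ on $C$. Then $E_x=\C F(x)$ contains the derivatives of $F$,
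so it is constant on $C$. Its annihilator yields three linearly independent members
of $\Lambda$ divisible by $\ell^2$. They have the form $\ell^2m_j$ with $m_j$ linear,
and their Wronskian is $\ell^6W_v(m_1,m_2,m_3)=0$. This contradicts (W2).

Hence at each $x\in C$ we have $F\wedge D_vF\neq0$ for generic $v$. Since
$\Delta(x)=0$, identity \eqref{eq:key} gives
$D_v^2F(x)\in\Span\{F(x),D_vF(x)\}\subset E_x$ for these $v$. It follows that all
second partial derivatives of $F$ at $x$ lie in $E_x$, so $E_x$ is constant on $C$. A
nonzero functional annihilating it yields a nonzero member of $\Lambda$ divisible by
$\ell^3$. This member is a cubic, so $\ell$ is linear and $\ell^3\in\Lambda$.

It remains to see that $\ell$ is a simple factor. Fix $x\in C$ and $v$ with
$\ell(v)\neq0$ and $F(x)\wedge D_vF(x)\neq0$. Choose $f,g\in\Lambda$ such that
$fD_vg-gD_vf$ does not vanish at $x$. Then
\[
W_v(f,g,\ell^3)\equiv6\,\ell(v)^2\,\ell\,(fD_vg-gD_vf)\not\equiv0\pmod{\ell^2},
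\]
and by (W1) $\ell^2$ does not divide $\Delta$.
\end{proof}

We shall use twice that the cubes of three pairwise non-proportional linear forms are
linearly independent. On a generic line this is Vandermonde's determinant.

\begin{lemma}\label{lem:system}
The forms $x_j\coloneqq\ell_j$ are coordinates on $V$, and
$\Lambda=\Span\{x_1^3,x_2^3,x_3^3,x_1x_2x_3\}$.
\end{lemma}

\begin{proof}
If the $\ell_j$ had a common zero $v\neq0$, then $D_v$ would annihilate the three
independent members $\ell_j^3$ of $\Lambda$. Then $D_vF$ and $D_v^2F$ would take
their values in one line of $\C^4$, contrary to (W3). So the $x_j$ are the
coordinates with respect to a basis $e_1,e_2,e_3$.

For $f\in\Lambda$ and $\{i,j,k\}=\{1,2,3\}$ we compute
\[
W_{e_k}(x_i^3,x_k^3,f)=3x_i^3\,\bigl(x_k^2\partial_k^2f-2x_k\partial_kf\bigr).
\]
The operator in parentheses multiplies a monomial of degree $m$ in $x_k$ by $m(m-3)$.
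By (W1) the result is divisible by $x_j$, so the monomial $x_i^2x_k$ does not occur
in $f$. This excludes six of the ten cubic monomials, and $\dim\Lambda=4$.
\end{proof}

\subsection{The Two Hermitian Structures}

We need the polynomial
\[
\Theta(a,b,c)\coloneqq a^3+b^3+c^3-3abc=(a+b+c)(a^2+b^2+c^2-ab-bc-ca).
\]

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The first assertion is Lemma~\ref{lem:system}. Let $\xi=\sum\xi_jx_j$ with
$\xi_1\xi_2\xi_3\neq0$. The cubes $x_j^3$ remain independent on $\ker\xi$, so the
members of $\Lambda$ which vanish on $\ker\xi$ are all proportional. Two such members
are $G(\xi)\cdot F$ and $\Theta(\xi_1x_1,\xi_2x_2,\xi_3x_3)$, so the first is
$c(\xi)$ times the second. The coefficients $c(\xi)\xi_j^3$ are cubic forms in $\xi$
for $j=1,2,3$, which forces $c$ to be constant. By \eqref{eq:RG},
\begin{equation}\label{eq:cubicform}
R(x,y)=c\,\Theta\bigl(x_1\ip{e_1}y,\ x_2\ip{e_2}y,\ x_3\ip{e_3}y\bigr),\qquad c\neq0.
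\end{equation}
This formula does not change when the $e_j$ are permuted or rescaled.

By Hermitian symmetry, $\Lambda$ contains
$R(\cdot,e_j)=\overline{R(e_j,\cdot)}=\bar c\,\ip\cdot{e_j}^3$. No monomial
$x_i^2x_k$ with $i\neq k$ occurs in this cube, so $\ip\cdot{e_j}$ is a multiple of a
single coordinate. Thus the Gram matrix of $e_1,e_2,e_3$, which is Hermitian of
signature $(2,1)$, has exactly one nonzero entry in each column. After permuting and
rescaling the $e_j$ it is
\[
\begin{pmatrix}1&0&0\\0&1&0\\0&0&-1\end{pmatrix}\qquad\text{or}\qquad
\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix}.
\]
If two mappings lead to the same Gram matrix, their bases differ by an isometry of
$V$. By \eqref{eq:cubicform} and Lemma~\ref{lem:form} they have the same target and
are equivalent.
\end{proof}

\section{Classification of Quadratic Mappings}\label{sec:quadratic}

In this section $(r,d)=(4,2)$. Then
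\[
R(x,y)=\ip xy\,\ip{Ax}y
\]
with a self-adjoint operator $A$ on $V$. By Lemma~\ref{lem:form}, the operator $A$,
taken up to nonzero real factors and conjugation by isometries, is a complete
invariant of the mapping. Theorem~\ref{thm:quadratic} therefore follows from the next
statement.

\begin{proposition}\label{prop:six}
Up to these operations $A$ is of one of the following six types, and each type is a
single class:
\begin{gather*}
\diag(1,1,-1),\qquad\diag(1,-1,-1),\qquad\diag(0,1,-1),\qquad\diag(1,-1,0),\\
A\text{ has the eigenvalues }0,i,-i,\qquad\qquad A^3=0\neq A^2 .
\end{gather*}
\end{proposition}

\begin{proof}
Let $\delta$ be the derivative along the vector field $x\mapsto Ax$. For
$\xi=\ip\cdot y$ we have $\delta(\xi^2)=2R(\cdot,y)$. The squares span the
six-dimensional space of quadratic forms, so by \eqref{eq:span} $\delta$ maps this
space onto $\Lambda$. Hence its kernel on quadratic forms has dimension $2$. We go
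through the Jordan forms of $A$.

\emph{Three blocks.} If $\lambda_1,\lambda_2,\lambda_3$ are the eigenvalues of $A$,
then $\delta$ is diagonalizable with eigenvalues $\lambda_j+\lambda_k$, $j\leq k$.
Exactly two of these vanish, so the spectrum of $A$ is $(\lambda,\lambda,-\lambda)$ or
$(0,\lambda,-\lambda)$ with $\lambda\neq0$. As $A$ is self-adjoint, its spectrum is
invariant under conjugation, and the eigenspaces for $\mu$ and $\nu$ are orthogonal
unless $\nu=\bar\mu$. If $\lambda$ is real, there is an orthogonal basis of
eigenvectors, so we may take $A$ diagonal in $(z,w,t)$. Up to a real factor and the
exchange of $z$ and $w$, this gives the first four types. Otherwise we may scale the
spectrum to $(0,i,-i)$. The eigenvectors $e_\pm$ for $\pm i$ are null and orthogonal
to the eigenvector $e_0$ for $0$. The signature being $(2,1)$, we can normalize
$\ip{e_+}{e_-}=\ip{e_0}{e_0}=1$. In this basis both $A$ and the Hermitian form are
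determined.

\emph{Two blocks.} There is a basis $a,b,c$ of $V^*$ with $\delta a=\lambda a$,
$\delta b=\lambda b+a$, $\delta c=\mu c$. On each of $\Span\{a^2,ab,b^2\}$,
$\Span\{ac,bc\}$ and $\C c^2$ the operator $\delta$ is a single Jordan block, with
eigenvalue $2\lambda$, $\lambda+\mu$ and $2\mu$ respectively. If two of these numbers
vanish, so does the third. Hence this case does not occur.

\emph{One block.} The only eigenvalue of $\delta$ is twice that of $A$, so
$A^3=0\neq A^2$. For $u\in V$ the numbers $m_k\coloneqq\ip{A^ku}u$ are real, and we
choose $u$ with $m_2\neq0$. Replacing $u$ by $u-\frac{m_1}{2m_2}Au$ makes $m_1=0$.
Replacing the new $u$ by $u-\frac{m_0}{2m_2}A^2u$ makes $m_0=0$ as well. The Gram
matrix of $u,Au,A^2u$ is now antidiagonal with entries $m_2$. The signature forces
$m_2>0$, and we scale $u$ so that $m_2=1$. Again $A$ and the Hermitian form are
determined.
\end{proof}

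\section{Proof of the Classification}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:wronskian} there are four cases. Mappings which belong to
different cases are not equivalent.

\emph{Rank $0$.} The space $E$ is totally isotropic, and $\dim E\geq2$ since $H$ is
non-constant. Hence $\eps=-1$ and $\dim E=2$. By Witt's theorem an isometry takes $E$
to $\{(a,b,b,a):a,b\in\C\}$ and $(H(p),1)$ to $(1,0,0,1)$. It takes $H$ to a mapping
$H_7$. Conversely every $H_7$ has rank $0$.

\emph{Rank $3$, degree $1$.} The lift $F$ is linear and $R(x,y)=c\ip xy$ with $c$
real and nonzero. If $c<0$, then $\C^4$ contains a negative definite plane, so
$\eps=-1$, and composition with $\pi$ changes the sign of $c$. After scaling, $F$ is
an isometric embedding. By Witt's theorem $H$ is equivalent to $H_1^\eps$.

\emph{Rank $4$, degree $2$.} For each mapping in the table below, the three
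numerators and the denominator are linearly independent polynomials of degree at most
two, so they define a lift with $(r,d)=(4,2)$. The second column is the quotient of
$R(x,x)$ by $\rho\coloneqq|z|^2+|w|^2-1$ at $t=1$. The last two columns are given up
to a real factor.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{mapping}&R/\rho&A(z,w,t)&\text{spectrum}\\\hline
H_2^+&|z|^2+|w|^2+1&(z,w,-t)&1,1,-1\\
H_3^+&|w|^2+1&(0,w,-t)&0,1,-1\\\hline
H_2^-&|z|^2-|w|^2+1&(z,-w,-t)&1,-1,-1\\
H_3^-&|z|^2-|w|^2&(z,-w,0)&0,1,-1\\
L_3&|w|^2-|z|^2&(z,-w,0)&0,1,-1\\
H_5&|1+\sqrt2z+w|^2-2|z|^2&\bigl(\sqrt2(w+t),\sqrt2z+w+t,-\sqrt2z-w-t\bigr)&0,0,0\\
L_4&4\sqrt3\re\bigl((z-1)\bar w\bigr)&(w,z-t,w)&0,0,0\\
H_6&-4\re w&(0,t,-w)&0,i,-i\\
L_5&-4\sqrt2\im w&(0,it,iw)&0,i,-i
\end{array}
\]
The first five rows are identities in $|z|^2$ and $|w|^2$. The last three follow from
$|a+b|^2-|a-b|^2=4\re(a\bar b)$, applied to the pairs $F_1,F_3$ and $F_2,F_4$. For
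$H_5$ put $u=1+\sqrt2z$. Then
\[
R=\rho\,|u+w|^2+|z|^2\bigl(|u+1|^2-|u+w|^2-|u-w|^2\bigr),
\]
and by the parallelogram law the bracket equals $2-|u-1|^2-2|w|^2=-2\rho$.

The target and the spectrum distinguish the six mappings $H_2^\pm,H_3^\pm,H_5,H_6$
from each other. By Proposition~\ref{prop:six}, $H$ is equivalent to exactly one of
them. The spectrum then shows that $L_3,L_4,L_5$ are equivalent to $H_3^-,H_5,H_6$
respectively.

\emph{Rank $4$, degree $3$.} The lifts of $H_4^+$ and $H_4^-$ each consist of four
linearly independent cubics without common factor. At $t=1$ their forms are
\[
\Theta(|z|^2,|w|^2,-1)\qquad\text{and}\qquad4\,\Theta(|z|^2,\zeta,\bar\zeta),
\quad\text{where }\zeta\coloneqq\tfrac12(w+i)(\bar w+i).
\]
Indeed $4|\zeta|^2=|1+w^2|^2$, and $(w+i)^3=(w^3-3w)+i(3w^2-1)$ gives
$4(\zeta^3+\bar\zeta^3)=|w^3-3w|^2-|3w^2-1|^2$. In both cases the arguments of
$\Theta$ add up to $\rho$, so $H_4^\pm$ sends $\Sph^2$ to $\Sph^3_\pm$. These two
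mappings have different targets, so they account for both classes allowed by
Theorem~\ref{thm:cubic}. Hence $H$ is equivalent to $H_4^\eps$. Finally
\[
L_6(iw,z)=\diag(-1,-i,1)\,H_4^-(z,w),
\]
so $L_6$ is equivalent to $H_4^-$.
\end{proof}

\end{document}
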